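\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\E}{{\bf{E}}}
\newcommand{\PP}{{\bf{P}}}
\newcommand{\M}{{\sf M}}
\newcommand{\df}{{\rm def}}
\newcommand{\z}{{\bf z}}

\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\parindent=0pt
\parskip=4pt
\centerline{\LARGE \bfseries Assortativity and clustering of sparse graphs:}
\smallskip
\centerline{\LARGE \bfseries the attainable region is not computable}

\par\vskip 2.5em
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask which combinations of a degree distribution, an assortativity coefficient and a
Watts--Strogatz clustering coefficient occur in large sparse graphs, and we show that the question has no
algorithmic answer. Fix any rational $r\in[0,1)$. No algorithm computes, to a prescribed precision, the largest
clustering coefficient compatible with assortativity $r$ and a given finitely supported degree
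distribution. Hence no network model can tune the three characteristics effectively over their whole range.
We also show that the Aldous--Lyons conjecture fails already for these characteristics: some unimodular random
graph of bounded degree is more clustered than finite graphs with its degree distribution and assortativity can be.
\par\end{abstract}

\smallskip
{\bfseries key words:} assortativity, clustering, degree distribution, undecidability, unimodular random graph

\section{Introduction}

A large network is often summarized by its degree distribution, its assortativity coefficient \cite{Newman2002} and
its clustering coefficient \cite{WS}, and much work has gone into models in which these can be tuned.
Affiliation networks and random intersection graphs allow one to adjust degrees and clustering together
(\cite{Newman2003}, \cite{DK}). Bloznelis, Jaworski and Kurauskas \cite{BJK} found the assortativity of sparse random
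intersection graphs, which is a non-negative explicit function of the parameters. Other constructions aimed at
all three characteristics are given in \cite{BBS}, \cite{PWP}, \cite{SB}.

Not every combination can be reached. Serrano and Bogu\~n\'a \cite{SB} observed that degree correlations bound
clustering from above, and Holme and Zhao \cite{HZ} explored numerically the region of the assortativity--clustering plane
allowed by a degree sequence. One would like a description of the attainable region, and a model that covers it.
In this paper we show that there is no effective description and no effective model of this kind.

Let us define the characteristics. Let $G$ be a finite simple graph with $n\ge 1$ vertices and edge set $E$.
We write $N(v)$ for the set of neighbours of $v$, $N[v]=N(v)\cup\{v\}$, $d(v)=|N(v)|$, and $t(v)$ for the number
of triangles containing $v$. The degree distribution $p(G)$ lists the fractions $p_k(G)$ of vertices of degree $k$.
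The \emph{clustering coefficient} is
\[
c(G)=\frac1n\sum_v c(v),\qquad c(v)=t(v)\tbinom{d(v)}{2}^{-1},
\]
with $c(v)=0$ for $d(v)\le 1$. Thus $c=\sum_k p_k\alpha^{[k]}$, where $\alpha^{[k]}$ is the degree dependent clustering
coefficient of \cite{BJK}. The global coefficient $\alpha$ of \cite{BJK} is a different average of the same
numbers, see Remark 3. The \emph{assortativity coefficient} $r(G)$ is the correlation coefficient of the degrees at
the two ends of a uniformly chosen directed edge. Put
\[
q(G)=\frac1n\sum_{uv\in E}\bigl(d(u)-d(v)\bigr)^2,
\qquad
\Theta(p)=\sum_k k^3p_k-\Bigl(\sum_k k^2p_k\Bigr)^2\Big/\sum_k kp_k .
\]
The coefficient $r(G)$ is defined when $G$ has two different positive degrees. Then $\Theta(p(G))>0$, and
expanding the square gives
\begin{equation}\label{qr}
q(G)=\bigl(1-r(G)\bigr)\,\Theta(p(G)).
\end{equation}

The main result says that, for each fixed rational $r\in[0,1)$, the largest value of $c$ attainable with a given
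$p$ is not a computable function of $p$. This includes the uncorrelated case $r=0$. As a consequence we obtain a
unimodular random graph whose three characteristics cannot be approximated by those of finite graphs.

Undecidability is known for much richer descriptions of a graph. Bulitko \cite{Bulitko} proved it for
graphs with a prescribed isomorphism type of neighbourhood. Hatami and Norine \cite{HN} proved it for linear
inequalities between subgraph densities in dense graphs. Cs\'oka \cite{Csoka} proved it for limits of sparse graphs
with a prescribed list of balls of a given radius. The closest result is that of Bowen, Chapman, Lubotzky and Vidick
(\cite{BCLV}, \cite{BCV}). They showed that the optimal values of local tests cannot even be approximated, and so
disproved the conjecture of Aldous and Lyons \cite{AL}. Their tests inspect labelled balls of a radius that depends
on the input. For degree correlations, the hardness results known to us concern a given number of vertices and
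assert NP-completeness, see e.g.\ \cite{EM}.

The theorem of \cite{BCLV}, \cite{BCV} is the only deep result that we use. Our contribution is to show that the degree
distribution and two scalar averages suffice to simulate their tests, with a quantitative gap. Replacing labels by small
subgraphs is a standard device, see \cite{Csoka}. The difficulty here is that we cannot prescribe any subgraph, or even
forbid an edge between two given degrees. The whole structure has to be forced by one inequality between $p$, $r$ and $c$.

Section 2 states the results for finite graphs and Section 3 the result for unimodular random graphs.
The proofs are in Section 4.

\section{Finite graphs}

By a \emph{degree distribution} we mean a finitely supported probability vector $p=(p_0,p_1,\dots)$ that charges at
least two positive degrees. The \emph{distance} from a graph $G$ to a triple $(p,r,c)$ is
\[
\sum_k(1+k^3)\,|p_k(G)-p_k|+|r(G)-r|+|c(G)-c| .
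\]
The weight $k^3$ is needed because otherwise a vanishing fraction of the vertices could determine $r(G)$. It corresponds to the
third moment condition of \cite{BJK}. A triple is \emph{realizable} if some finite graph is at distance $0$ from
it, and \emph{attainable} if there are finite graphs arbitrarily close to it.

Every pair $(p,r)$ with $0\le r\le 1$ is attainable together with $c=0$. Indeed, let $\hat p_k$ be proportional to $kp_k$.
The joint law $(1-r)\hat p_k\hat p_l+r\hat p_k{\mathbb I}_{\{k=l\}}$ of the degrees at the ends of an edge has
correlation $r$, and it is approximated by disjoint unions of complete bipartite graphs and isolated vertices.
Under disjoint unions $p$, $q$ and $c$ are averaged. So, by (\ref{qr}), the attainable values of $c$ form an
interval $[0,c_{\max}(p,r)]$, and the function $c_{\max}$ describes the region completely. Unions of cliques
show that $c_{\max}(p,1)=1-p_0-p_1$. For smaller $r$ there is no formula.

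\begin{tm}\label{T1}
Fix a rational number $r\in[0,1)$.

{\rm (i)} No algorithm, given a rational degree distribution $p$ and a rational $\varepsilon>0$, computes
$c_{\max}(p,r)$ with an error of at most $\varepsilon$.

{\rm (ii)} No algorithm, given rational $p$, $c$ and $\varepsilon>0$, distinguishes the case where $(p,r,c)$ is realizable
from the case where every finite graph is at distance at least $\varepsilon$ from $(p,r,c)$.
\end{tm}

We derive Theorem \ref{T1} from the following result on linear inequalities.

\begin{tm}\label{T2}
There is an algorithm that, given a Turing machine $\M$, outputs a finite set ${\cal D}$ of integers greater than $1$,
positive rationals $\lambda$, $\varepsilon$, $C$, and a function $\varphi:\{0,1,\dots\}\to{\mathbb Q}$ with
$\varphi(k)=C(1+k^3)$ for $k\notin{\cal D}$, such that
\[
\Lambda(G)=c(G)+\lambda q(G)-\sum_k\varphi(k)p_k(G)
\]
has the following properties.

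{\rm (i)} If $\M$ does not halt, then $\Lambda(G)\le 0$ for every finite graph $G$.

{\rm (ii)} If $\M$ halts, then $\Lambda(G)\ge\varepsilon$ for some finite graph $G$ with degrees in ${\cal D}$.

{\rm (iii)} The algorithm also outputs graphs $G_-$, $G_+$ with degrees in ${\cal D}$ such that
$\Lambda(G_\pm)=0$, $r(G_-)<0$ and $r(G_+)=1$.
\end{tm}

{\it Example 1.} Join one vertex, a hub, to $\ell\ge2$ disjoint cliques of size $K$. This windmill has degrees $K$ and $\ell K$,
assortativity $-1/K$, and $c(v)=1$ for every vertex other than the hub. The graphs in Theorem \ref{T2}(ii) are windmills
glued together along cliques of slightly different sizes. In the proof $\Lambda$ acts on three scales.
First, the clustering of the low degree vertices forces them into cliques. Second, the term $q$ discourages edges between hubs,
so the degree of a hub must be written economically as a sum of clique sizes. This tells each hub
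which cliques to share with other hubs. Third, the small contribution of the hubs to $c$ rewards triangles of hubs, and these
triangles carry out the test.

{\it Remark 1.} No computable function of $p$, $c$ and $\varepsilon$ bounds the number of vertices needed to come within $\varepsilon$ of a
realizable triple $(p,r,c)$. Otherwise exhaustive search would contradict Theorem \ref{T1}(ii).

{\it Remark 2.} No algorithm, given $\Delta$ and $\varepsilon$, lists finitely many graphs whose vectors $(p,q,c)$ approximate
within $\varepsilon$ those of all graphs of maximum degree at most $\Delta$. Such a list would distinguish cases (i) and (ii) of
Theorem \ref{T2}. The same holds for a list of parameter values of any random graph model whose limiting characteristics
can be computed. In this sense no model is fully tunable.

{\it Remark 3.} Remark 2 applies to every richer set of characteristics from which $p$, $q$, $c$ can be computed. Examples are
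$(p,q,c,\alpha)$, the joint degree distribution together with $c$, and the sequences $p_k$, $b_k$ (the neighbour connectivity)
and $\alpha^{[k]}$ studied in \cite{BJK}. Our proof uses the fact that $c$ gives little weight to triangles of high degree
vertices. We do not know whether Theorem \ref{T1} holds with $c$ replaced by $\alpha$. We also note that the support of $p$ is
part of the input, and we make no claim for a fixed support.

\section{Unimodular random graphs}

A random connected rooted graph $(G,o)$ is \emph{unimodular} if
$\E\sum_v F(G,o,v)=\E\sum_v F(G,v,o)$ for every measurable isomorphism invariant $F\ge0$, see \cite{AL}.
A finite graph with a uniform root gives an example, and so does every local weak limit of finite graphs.
For a unimodular random graph of bounded degree we put
\[
p_k=\PP(d(o)=k),\qquad c=\E\, c(o),\qquad q=\tfrac12\,\E\sum_{v\in N(o)}(d(o)-d(v))^2,
\]
and define $r$ by (\ref{qr}). By \cite{BCLV}, \cite{BCV}, some unimodular random graph is not a limit of finite graphs.
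Our last result shows that the three characteristics can detect this.

\begin{tm}\label{T3}
For every $r\in[0,1)$ there is a unimodular random graph of bounded degree with assortativity coefficient $r$ whose degree
distribution $p$ and clustering coefficient $c$ satisfy $c>c_{\max}(p,r)$.
\end{tm}

So the inequalities between $p$, $r$ and $c$ that hold in finite graphs cannot all be derived from the mass transport principle.

\section{Proofs}

In Section 4.1 we turn a test into a problem of counting triangles in graphs with typed vertices. In Section 4.2 we
encode the types by degrees. The theorems are proved in Section 4.3. All constants, including those implied by
$O(\cdot)$, can be computed from $\M$. They do not depend on the graph under consideration, nor on the integer $K$ of Section 4.2.

\subsection{Typed graphs}

\begin{lem}\label{Ltest} {\rm (\cite{BCLV}, \cite{BCV})}
There is an algorithm that, given a Turing machine $\M$, outputs a finite set $S\neq\emptyset$, a finite set ${\cal W}$ of
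words in the free group $F(S)$, a family ${\cal P}$ of subsets of ${\cal W}$ and a rational $\gamma_0>0$ with the following property.
Given an action of $F(S)$ on a finite set $X\ne\emptyset$, say that $x\in X$ passes if $\{w\in{\cal W}:wx=x\}\in{\cal P}$.
If $\M$ halts, then in some finite action every point passes. If $\M$ does not halt, then in every finite action at least
$\gamma_0|X|$ points do not pass.
\end{lem}

This is the reduction from the halting problem to subgroup tests. It is obtained by composing the main theorem of \cite{BCV} with
the correspondence between tailored games and subgroup tests in \cite{BCLV}. Here ${\cal W}$ is the union of the sets of words queried by the
test, and ${\cal P}$ consists of the subsets that pass every challenge of positive probability.

Let $R\ge1$ bound the lengths of the words in ${\cal W}$, and let $\rho=2|S|$. Let $\Gamma$ be the bipartite graph made of
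four-cycles $0,s_1,s_2,s_3$, one for each $s\in S$, that share only the vertex $0$. Its vertices are called \emph{positions}.
A \emph{colour} is a position together with an integer between $1$ and $(\rho+1)^{8R+1}$.

A \emph{pattern} is a graph whose vertices are distinct colours, in which adjacent colours have adjacent positions and no vertex has two
neighbours in the same position. To \emph{follow} $s$ from a vertex in position $0$ is to walk through the positions
$s_1,s_2,s_3,0$. To follow $s^{-1}$ is to walk through $s_3,s_2,s_1,0$. Words are followed letter by letter from the right.
A \emph{ball} is a pattern with a root in position $0$ such that every $w\in{\cal W}$ can be followed from the root, and the set of
words leading back to the root belongs to ${\cal P}$. Let $b_0$ be the number of balls, and put $L=4(b_0\rho+2\rho^2+1)$.

The \emph{check types} are the balls and $L$ distinguishable copies of each pattern consisting of a single edge.
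We write $V(B)$ and $e(B)$ for the vertex set and the number of edges of a check type $B$.
A \emph{site type} is a triple $(i,I,{\cal B})$. Here $i$ is a colour, $I$ consists of one colour in each position adjacent to the position
of $i$, and ${\cal B}$ is a set of check types such that

(a) every $B\in{\cal B}$ contains $i$, and the set of neighbours of $i$ in $B$ is $I\cap V(B)$;

(b) ${\cal B}$ contains all $L$ copies of the edge $ii'$ for each $i'\in I$;

(c) if $i$ is in position $0$, then ${\cal B}$ contains a ball with root $i$.

A \emph{typed graph} $Y$ is a finite graph in which every vertex has a check type or a site type. The vertices are called checks
and sites, and $|Y|$ is their number. A site of type $(i,I,{\cal B})$ has colour $i$.
A check of type $B$ is \emph{complete} if its neighbours are sites, exactly one of each colour in $V(B)$, and each of them
has $B$ in its set ${\cal B}$. A site of type $(i,I,{\cal B})$ is \emph{complete} if its neighbours are one check of each type in ${\cal B}$
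and $|I|$ sites. Let $h_0$ be the maximum of $|V(B)|$ and $|{\cal B}|+|I|$ over all types, and let $\iota(Y)$ be the number of incomplete
vertices. A triangle of complete vertices consists of a check and two sites, or of three sites. Let $T_1$ and $T_2$ count these two kinds
of triangles, and put
\[
\df(Y)=\sum_{\text{checks}}e(B)-T_1-2T_2 ,
\]
where $B$ denotes the type of the check.

\begin{lem}\label{Ltyped}
There is a computable rational $\gamma>0$ such that the following holds.

{\rm (i)} If $\M$ halts, then some nonempty typed graph has $\iota(Y)=T_2=\df(Y)=0$.

{\rm (ii)} If $\M$ does not halt, then $\df(Y)\ge\gamma|Y|-O(\iota(Y))$ for every typed graph of maximum degree at most $h_0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Ltyped}]
(i) Take an action on $X$ in which every point passes. Give the points of $X$ position $0$. For $x\in X$ and $s\in S$,
join $x$ to $sx$ by a path with three new inner vertices in positions $s_1,s_2,s_3$. The resulting graph $Y_0$ is simple and bipartite,
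and every vertex has exactly one neighbour in each adjacent position. Colour $Y_0$ greedily, respecting positions, so that distinct
vertices at distance at most $8R+1$ get distinct colours.

For $x\in X$, the vertices within distance $4R$ of $x$ induce a copy of a ball with root $x$. Add a check of this type and join it to those
vertices. For every edge of $Y_0$ add $L$ checks, one for each copy of that edge, and join them to its ends. Give a vertex of $Y_0$ the
triple formed by its colour, the colours of its neighbours in $Y_0$, and the types of the adjacent checks.
By the choice of the colouring, these checks have distinct types and (a) holds. Conditions (b) and (c) hold by construction.
All vertices are complete, $T_2=0$ and $T_1=\sum e(B)$.

(ii) Write $\iota=\iota(Y)$. Call a site \emph{regular} if it is complete and every colour in its set $I$ occurs among the adjacent sites.
A regular site has exactly one adjacent site in each adjacent position, and no others.
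Let $k_1$ be the number of complete sites that are not regular. The neighbours of a complete check $o$ of type $B$ correspond to the vertices
of $B$. Let $\mu(o)$ be the number of edges of $B$ whose two sites are not adjacent in $Y$, and let $k_2=\sum\mu(o)$, summed over complete checks.

Consider a triangle $oxx'$ counted by $T_1$ in which $xx'$ does not correspond to an edge of the type $B$ of $o$.
Then $B$ is a ball, and $x$ is not regular, by (a). A complete site is adjacent to at most $\rho$ sites and to at most $b_0$ checks whose type
is a ball. Hence there are at most $b_0\rho k_1$ such triangles. Since $\Gamma$ is bipartite, three regular sites never form a triangle,
so $T_2\le\rho^2k_1$. Therefore
\[
\df(Y)\ge k_2-(b_0\rho+2\rho^2)k_1 .
\]
Suppose that a site of colour $i$ is not regular, but it and all its neighbours are complete. Some $i'\in I$ does not occur among the adjacent
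sites. By (b), the site is adjacent to $L$ checks whose types are copies of $ii'$, and each of them has $\mu(o)=1$.
Each check arises in this way at most twice, so $k_2\ge L(k_1-h_0\iota)/2$. By the choice of $L$,
\begin{equation}\label{defk}
\df(Y)\ge k_1+k_2/2-O(\iota).
\end{equation}

Call a vertex \emph{faulty} if it is incomplete, or a site that is not regular, or a complete check with $\mu(o)>0$.
The number $F$ of faulty vertices is at most $\iota+k_1+k_2$. In view of (\ref{defk}), it suffices to show that $|Y|=O(F)$.

Let $X$ be the set of sites in position $0$. Every vertex is within distance $3$ of $X$ or of a faulty vertex, so $|Y|=O(|X|+F)$.
Following $s$ along walks that consist of regular sites defines a partial injection of $X$. Extend it to a permutation, for each $s\in S$.
This gives an action of $F(S)$ on $X$.

Suppose that no faulty vertex is within distance $2$ of $x\in X$. By (c), $x$ is adjacent to a check whose type is a ball $B$ rooted at the
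colour of $x$. The neighbours of this check are regular, and they carry a copy of $B$ with root $x$.
So, for $w\in{\cal W}$, the point $wx$ is the site corresponding to the vertex of $B$ reached by following $w$ from the root. Hence $x$ passes.
Lemma \ref{Ltest} now gives $\gamma_0|X|=O(F)$.
\end{proof}

\subsection{Encoding types by degrees}

We first fix the degrees. Then we prove a local inequality for a single vertex of high degree, and sum it over the graph.

Number the pairs $(B,i)$, where $B$ is a check type and $i\in V(B)$, by $1,\dots,m$. To each type $\tau$ we assign a set $A_\tau$
of such pairs and an integer $\rho_\tau$:
\[
\begin{array}{lll}
A_\tau=\{(B,i):i\in V(B)\}, & \rho_\tau=0, & \text{for a check type }\tau=B,\\[2pt]
A_\tau=\{(B,i):B\in{\cal B}\}, & \rho_\tau=|I|, & \text{for a site type }\tau=(i,I,{\cal B}).
\end{array}
\]
We add one more site type, called \emph{idle}, with $A_\tau=\emptyset$ and $\rho_\tau=0$. Put $h_\tau=|A_\tau|+\rho_\tau\le h_0$.
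Distinct check types have distinct sets $A_\tau$. By (a) and (b), so do distinct site types. Let
\[
\kappa=20h_0,\qquad \ell=200h_0,\qquad W=20h_0(\ell+1),
\]
\[
\delta_0=0,\qquad \delta_a=W(\ell+2)^a\quad(1\le a\le m+1),\qquad \sigma_\tau=\sum_{a\in A_\tau}\delta_a .
\]
Put $\ell_\tau=\ell+1$ for check types and $\ell_\tau=\ell$ for site types. Let $K$ be a large integer. Each requirement on $K$ below asks
that it exceed a computable constant. The set ${\cal D}$ consists of the numbers
\[
K+\delta_a\quad(0\le a\le m+1)\qquad\text{and}\qquad D_\tau=\ell_\tau K+\sigma_\tau+\rho_\tau ,
\]
which are all distinct. Let $\Delta=\max{\cal D}$.

Let $G$ be a graph with degrees in ${\cal D}$. A vertex of degree $K+\delta_a$ is \emph{low} and has \emph{label} $a$.
It is \emph{priced} if $1\le a\le m$. Put $\pi_v=2/K$ for priced vertices and $\pi_v=0$ for other low vertices.
A vertex of degree $D_\tau$ is a \emph{hub} of type $\tau$. In sums over hubs, $\tau$ denotes the type of the current hub. Let
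\[
x_v=\frac{d(v)-K}{(\ell-1)K}.
\]
For a low vertex $0\le x_v=O(K^{-1})$. For a hub, $x_u=\xi_\tau+\eta_\tau$, where $\xi_\tau=(\ell_\tau-1)/(\ell-1)$ and $0\le\eta_\tau=O(K^{-1})$.

For a low vertex $v$, let $j_v$ be the number of adjacent hubs, and let $\mu(v)$ be the number of non-adjacent pairs in $N(v)$.
For a hub $u$, let $U(u)$ be the set of its low neighbours and $h(u)$ the number of adjacent hubs. For $v\in U(u)$ put
$s_u(v)=|N(v)\setminus N[u]|$. Define
\[
b(u)=\sum_{v\in U(u)}\Bigl(\frac{s_u(v)}{4}+\frac{\mu(v)}{2j_v}\Bigr),
\]
\[
f(u)=\frac12h(u)x_u^2+\sum_{v\in U(u)}\Bigl(x_ux_v-\frac12x_v^2+\frac{\pi_v}{j_v}\Bigr)+\frac{\kappa}{K}\,b(u)-\kappa K c(u).
\]
The number $s_u(v)$ counts the non-adjacent pairs in $N(v)$ that contain $u$. Hence
\begin{equation}\label{bsum}
\sum_{\text{hubs}}b(u)\le\sum_{\text{low}}\mu(v).
\end{equation}

Vertices $v,v'$ are \emph{twins} if $N[v]=N[v']$. A \emph{class} is an equivalence class $Q$ of low twins, and $N[Q]$ is the common closed
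neighbourhood of its members. All members of a class have the same label, and $U(u)$ is a union of classes.
If adjacent vertices $v,v'$ are not twins, then some third vertex is adjacent to exactly one of them, say to $v$, and forms with $v'$ a
non-adjacent pair in $N(v)$. So, for every set $V'$ of low vertices,
\begin{equation}\label{nontwin}
\text{at most }\ 2\sum_{v\in V'}\mu(v)\ \text{ edges inside }V'\text{ join vertices that are not twins.}
\end{equation}

A hub $u$ of type $\tau$ is \emph{clean} if $U(u)$ consists of $\ell_\tau$ classes $Q$, each $N[Q]$ is a clique whose low vertices are exactly
those of $Q$, and

\quad -- for every $a\in A_\tau$ one class has label $a$, and for this class $N[Q]$ contains exactly two hubs;

\quad -- the other classes have label $0$, and for them $u$ is the only hub in $N[Q]$.

For a clean hub these classes have sizes $K+\delta_a-1$ and $K$, respectively. Hence $h(u)=h_\tau$ and $b(u)=0$. Moreover
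$t(u)=\sum_Q\binom{|N[Q]|-1}{2}+t_H(u)$, where $t_H(u)$ counts the triangles at $u$ that consist of hubs. Substituting these values we obtain
\begin{equation}\label{fclean}
f(u)=f_\tau-\omega_\tau t_H(u),\qquad \omega_\tau=\kappa K\tbinom{D_\tau}{2}^{-1}=\frac{2\kappa}{\ell_\tau^2K}+O(K^{-2}),
\end{equation}
where the rational number $f_\tau$ depends only on $\tau$ and $K$. It satisfies
\begin{equation}\label{ftau}
f_\tau=\tfrac12h_\tau\xi_\tau^2+|A_\tau|+\nu_\tau\sigma_\tau-J_\tau+O(K^{-1}),
\end{equation}
where
\[
\nu_\tau=\frac{\xi_\tau}{\ell-1}-\frac{2\kappa}{\ell_\tau^2}\in\Bigl[0,\frac18\Bigr],
\qquad
J_\tau=\frac{\kappa K\,\ell_\tau K(K-1)}{D_\tau(D_\tau-1)}=\frac{\kappa K}{\ell_\tau}+O(1).
\]

\begin{lem}\label{Llocal}
If $K$ is large enough, then every hub $u$ of type $\tau$ that is not clean satisfies
\[
f(u)\ge f_\tau+\frac{1+h(u)}{80h_0}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{Llocal}]
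Write $U=U(u)$, $h=h(u)$, $b=b(u)$, $D=D_\tau$ and $s(v)=s_u(v)$.

{\it Step 1: a crude bound.} We have
\begin{equation}\label{2t}
2t(u)=\sum_{y\in N(u)}|N(u)\cap N(y)|,
\end{equation}
and the right side is at most $D(K+\delta_{m+1})+h(D-1)$. So $\kappa Kc(u)\le\kappa K/\ell_\tau+\kappa h/\ell+O(1)$.
The sum over $U$ in $f(u)$ is non-negative, $x_u\ge1$ and $\kappa/\ell\le 1/4$. Hence (\ref{ftau}) gives
\[
f(u)-f_\tau\ge h/4+\kappa b/K-O(1).
\]
This is at least $(1+h)/8$ when $h+b/K$ exceeds a constant. From now on we may assume that $h=O(1)$ and $b=O(K)$.

{\it Step 2: the large classes.} For $v\in U$ we have
\begin{equation}\label{inner}
j_v\le 1+h+s(v),\qquad |N(v)\cap U|\ge K-1-h-s(v).
\end{equation}
Since $\sum_Us(v)\le4b$, the set $U_0=\{v\in U:s(v)>\sqrt K\}$ has size $O(\sqrt K)$. Outside $U_0$ we have $j_v=O(\sqrt K)$, and so
$\sum_{U\setminus U_0}\mu(v)=O(\sqrt K\,b)=O(K^{3/2})$. Also $O(K^{3/2})$ edges meet $U_0$.
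By (\ref{nontwin}), $O(K^{3/2})$ edges inside $U$ join vertices that are not twins.

Call a class \emph{large} if it has at least $2K/3$ members. By (\ref{inner}), a vertex of $U\setminus U_0$ whose class is not large lies on at
least $K/4$ of these edges. Hence $U$ consists of large classes $Q_1,Q_2,\dots$ and of $O(\sqrt K)$ other vertices, which we call
\emph{exceptional}. Let $C_i=N[Q_i]$, let $a_i$ be the label of $Q_i$, and put $k_i=K+\delta_{a_i}=|C_i|-1$.
A low vertex cannot belong to two of the sets $C_i$, since its closed neighbourhood would have at least $4K/3$ elements.
So the sets $C_i\cap U$ are disjoint, and $(C_i\cap U)\setminus Q_i$ consists of exceptional vertices.

Let $g_i$ be the number of hubs in $C_i\cap N(u)$, let $e_i=|C_i\setminus N[u]|$, and let $z$ be the number of vertices of $U$ that lie in no $C_i$.
Put $g=\sum g_i$, $e=\sum e_i$ and $\sigma=\sum\delta_{a_i}$. Each $v\in Q_i$ has $s(v)=e_i$. Each of the $z$ vertices has only $O(\sqrt K)$
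neighbours in $U$, so it has $s(v)\ge K/2$, by (\ref{inner}). Therefore
\begin{equation}\label{bze}
b\ge K(z+e)/8 ,
\end{equation}
and $z,e=O(1)$. We have $|C_i\cap U|=k_i-g_i-e_i$, and hence $|Q_i|=K+O(\sqrt K)$.
Since $|U|=\ell_\tau K+O(1)$, there are exactly $\ell_\tau$ large classes. Counting the neighbours of $u$ gives
$D=h+z+\sum_i(k_i-g_i-e_i)$, that is,
\begin{equation}\label{knap}
\sigma_\tau+\rho_\tau=\sigma+h+z-g-e .
\end{equation}

{\it Step 3: a refined bound.} In (\ref{2t}), the vertices of $C_i\cap U$ contribute at most $(k_i-g_i)(k_i-1)+O(\sqrt K)$.
The $z$ remaining low vertices contribute $O(\sqrt K)$. The hubs contribute at most $\sum_ig_i|Q_i|+O(\sqrt K)$. Thus
\[
2t(u)\le\sum_ik_i(k_i-1)+O(\sqrt K)=\ell_\tau K(K-1)+2K\sigma+O(\sqrt K),
\]
and $\kappa Kc(u)\le J_\tau+2\kappa\sigma/\ell_\tau^2+O(K^{-1/2})$. Let $j_i$ be the number of hubs in $C_i$.
We write $\sum'$ for a sum over the large classes that are priced, and $\sum''$ for a sum over the other large classes. Then
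\[
\sum_{v\in U}\Bigl(x_ux_v-\frac12x_v^2+\frac{\pi_v}{j_v}\Bigr)\ge\frac{\xi_\tau\sigma}{\ell-1}+{\sum}'\frac{2}{j_i}-O(K^{-1/2}).
\]
Since $1\le\xi_\tau^2\le1+3/\ell$, we have $\frac12\xi_\tau^2(h-h_\tau)\ge\frac12(h-h_\tau)-\frac1{100}$.
Comparing with (\ref{ftau}) we obtain, for large $K$,
\begin{equation}\label{fine}
f(u)-f_\tau\ge\frac{h-h_\tau}{2}+{\sum}'\frac2{j_i}-|A_\tau|+\nu_\tau(\sigma-\sigma_\tau)+\frac{\kappa b}{K}-\frac1{50}.
\end{equation}

{\it Step 4: the labels.} By (\ref{knap}), $\sigma_\tau-\sigma\le h+z$. Together with $0\le\nu_\tau\le1/8$, (\ref{bze}) and (\ref{fine}) this gives
\[
f(u)-f_\tau\ge\frac{3h}8+\frac{(\kappa-1)(z+e)}{8}-\frac{3h_0}{2}-\frac1{50}.
\]
The right side is at least $(1+h)/8$ if $z+e\ge1$ or $h\ge10h_0$. So we may assume that $z=e=0$ and $h<10h_0$.
It now suffices to prove that $f(u)-f_\tau\ge1/8$.

We have $g\le(\ell+1)h$, so (\ref{knap}) gives $|\sigma-\sigma_\tau|<W$. Both numbers are multiples of $W$, hence they are equal.
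There are at most $\ell+1$ large classes, and expansions in base $\ell+2$ are unique. So the nonzero labels $a_i$ are the elements of $A_\tau$,
each occurring once. Furthermore $j_i=g_i+1$, and (\ref{knap}) reads $h-h_\tau=g-|A_\tau|$. Now (\ref{fine}) becomes
\[
f(u)-f_\tau\ge{\sum}'\frac{(j_i-2)^2}{2j_i}+{\sum}''\frac{j_i-1}{2}+\frac{\kappa b}{K}-\frac1{50}.
\]
This is at least $1/6-1/50>1/8$, unless $j_i=2$ for all priced large classes and $j_i=1$ for the others. Assume that the $j_i$ have these values.

{\it Step 5: the cliques.} If some $C_i$ is not a clique, then $\mu(v)\ge1$ for all $v\in Q_i$, and $b\ge|Q_i|/4$.
Suppose next that $C_i$ is a clique and contains a low vertex $y\notin Q_i$. Then $y\in U$, and $y$ has $k\ge1$ neighbours outside $C_i$.
None of them is adjacent to $Q_i$. So $\mu(y)\ge k|Q_i|$ and $j_y\le 2+k\le3k$, which gives $b\ge|Q_i|/6$.
In both cases $\kappa b/K\ge\kappa/9>2$, and the required bound follows. If neither case occurs, then $u$ is clean, because $z=0$.
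\end{proof}

We now define the functional. Put
\[
\beta=\frac1{(\ell-1)^2},\qquad\vartheta=\frac1{2h_0},\qquad\omega=\frac{2\kappa}{K}\Bigl(\frac2{\ell^2}+\frac1{(\ell+1)^2}\Bigr),
\]
\[
\psi_\tau=
\begin{cases}
|A_\tau|\Bigl(\dfrac{(1-\vartheta)\beta}{2}+\dfrac{\eta_\tau}{\ell-1}\Bigr)+\omega\,e(B) & \text{for a check type }\tau=B,\\[10pt]
|A_\tau|\Bigl(\dfrac{\vartheta\beta}{2}-\dfrac{\eta_\tau}{\ell-1}\Bigr) & \text{for a site type }\tau,
\end{cases}
\]
and
\[
\Phi(G)=\kappa K\sum_v(1-c(v))-\frac12\sum_{uv\in E}(x_u-x_v)^2+\sum_{\text{low}}\pi_v
+\sum_{\text{hubs}}\Bigl(\frac12D_\tau x_u^2-\kappa K-f_\tau+\psi_\tau\Bigr).
\]
The summands in the last two sums depend only on the degree of the vertex. Let $n_1(G)$ be the number of hubs that are not idle.

\begin{lem}\label{Lglobal}
Let $K$ be large enough.

{\rm (i)} If $\M$ does not halt, then $\Phi(G)\ge\omega\gamma\,n_1(G)/2$ for every graph with degrees in ${\cal D}$.

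{\rm (ii)} If $\M$ halts, then some graph with $n$ vertices and degrees in ${\cal D}$ has $n_1(G)\ge n/(\Delta+1)$ and
$\Phi(G)\le\omega\gamma\,n_1(G)/8$.

{\rm (iii)} $\Phi$ vanishes on the windmill of Example 1 and on the complete graphs of degrees $K$ and $K+\delta_{m+1}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Lglobal}]
For a low vertex, $\kappa K(1-c(v))=\kappa K\mu(v)\binom{d(v)}2^{-1}\ge3\kappa\mu(v)/(2K)$.
An edge between low vertices has $(x_v-x_{v'})^2=O(K^{-2})$, and this vanishes if they are twins. By (\ref{nontwin}) and (\ref{bsum}),
\[
\kappa K\sum_{\text{low}}(1-c(v))-\frac12\sum_{\text{low--low}}(x_v-x_{v'})^2\ge\frac\kappa K\sum_{\text{low}}\mu(v)\ge\frac\kappa K\sum_{\text{hubs}}b(u).
\]
We expand the squares on the edges between hubs and low vertices, and divide each $\pi_v$ equally among the hubs adjacent to $v$. This gives
\begin{equation}\label{split}
\Phi(G)\ge\sum_{\text{hubs}}\bigl(f(u)-f_\tau+\psi_\tau\bigr)-\frac12\sum_{\text{hub--hub}}(x_u-x_{u'})^2 .
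\end{equation}
Equality holds if all $\mu(v)$ vanish and every priced vertex is adjacent to a hub.
The hub of the windmill is idle and clean, so (iii) follows. In general a clean idle hub is adjacent to no hub and contributes zero to (\ref{split}).

{\it Proof of (i).} Let $Y$ be the typed graph induced by the clean hubs that are not idle. Its degrees are at most $h_0$.
Put $Z_0=\sum(1+h(u))$, summed over the hubs that are not clean. Let $E_{cs}$ and $E_{cc}$ be the numbers of check--site and check--check edges
of $Y$.

For $u\in Y$ and $a\in A_\tau$, the \emph{$a$-partner} of $u$ is the other hub in $N[Q]$, where $Q\subset U(u)$ is the class with label $a$.
It is adjacent to $u$. If it is clean, then its type has the label $a$ too, and $u$ is its $a$-partner.
Let $n_{cc}$, $n_{cs}$, $n_{ss}$ be the numbers of these classes whose two hubs are in $Y$ and are, respectively, two checks, a check and a site,
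and two sites. Put
\[
Z=Z_0+E_{cc}+n_{ss}.
\]

We first show that $\iota(Y)=O(Z)$. Let $o\in Y$ be a check of type $B$ such that all hubs adjacent to $o$ are sites of $Y$.
Its $(B,i)$-partner has colour $i$ and has $B$ in its set ${\cal B}$. So its $h_\tau=|V(B)|$ partners are distinct, and they are all of its
neighbours in $Y$. Thus $o$ is complete.
Next, let $x\in Y$ be a site such that all hubs adjacent to $x$ are in $Y$, its partners are checks, and all checks adjacent to $x$ are as
above. Its partners are checks, one of each type in ${\cal B}$. Every adjacent check is a partner, because all hubs adjacent to such a check are its
partners. The other $\rho_\tau$ adjacent hubs are therefore sites, and $x$ is complete. These two cases cover all but $O(Z)$ vertices of $Y$.

Now we evaluate (\ref{split}). For an edge between hubs,
\begin{equation}\label{edge}
\frac12(x_u-x_{u'})^2=
\begin{cases}
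\dfrac\beta2+\dfrac{\eta_\tau-\eta_{\tau'}}{\ell-1}+O(K^{-2}) & \text{for a check of type }\tau\text{ and a site of type }\tau',\\[6pt]
O(K^{-2}) & \text{for two checks or two sites.}
\end{cases}
\end{equation}
At most $Z_0$ of these edges meet a hub that is not clean, and $\psi_\tau\ge-O(K^{-1})$.
By Lemma \ref{Llocal}, those hubs and edges contribute to (\ref{split}) at least
\begin{equation}\label{dirty}
\frac{Z_0}{80h_0}-\frac{\beta Z_0}{2}-O(Z/K).
\end{equation}

Consider the vertices and edges of $Y$. A complete vertex lies on exactly $|A_\tau|$ check--site edges. So the terms with $\eta_\tau$ in $\psi_\tau$
and in (\ref{edge}) cancel, up to $O(Z/K)$. In the sum of the terms $\omega_\tau t_H(u)$ of (\ref{fclean}), a triangle counted by $T_1$ has total weight
$\omega+O(K^{-2})$, and a triangle counted by $T_2$ has total weight at most $2\omega$. Any other triangle of hubs occurs only at vertices of $Y$ that
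are incomplete or adjacent to an incomplete vertex, so these triangles have total weight $O(Z/K)$.
Let $P$ and $P'$ be the sums of $|A_\tau|$ over the checks and over the sites of $Y$. The vertices and edges of $Y$ then contribute at least
\begin{equation}\label{cleanpart}
\frac\beta2\bigl((1-\vartheta)P+\vartheta P'-E_{cs}\bigr)+\omega\,\df(Y)-O(Z/K)-O(|Y|/K^2).
\end{equation}

A check of $Y$ is adjacent to exactly $|A_\tau|$ hubs, so $P\ge E_{cs}+2E_{cc}$.
A vertex of $Y$ shares at most $h_0$ priced classes with an adjacent hub. Hence $n_{cc}\le h_0E_{cc}$ and
\[
P\le n_{cs}+2n_{cc}+h_0Z_0,\qquad P'\ge n_{cs}+2n_{ss}.
\]
Therefore
\[
(1-\vartheta)P+\vartheta P'-E_{cs}=(P-E_{cs})+\vartheta(P'-P)\ge E_{cc}+\frac{n_{ss}}{h_0}-\frac{Z_0}2 .
\]
Adding (\ref{dirty}) and (\ref{cleanpart}), and using $\beta\le1/(100h_0)$, we obtain
\[
\Phi(G)\ge\frac{\beta}{2h_0}Z+\omega\,\df(Y)-O(Z/K)-O(|Y|/K^2).
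\]
By Lemma \ref{Ltyped}(ii), $\df(Y)\ge\gamma|Y|-O(Z)$. Since $\omega$ is a positive constant times $1/K$, for large $K$ we get
$\Phi(G)\ge\omega\gamma(|Y|+Z)/2\ge\omega\gamma\,n_1(G)/2$.

{\it Proof of (ii).} Take $Y$ from Lemma \ref{Ltyped}(i). For each edge between a check of type $B$ and a site of colour $i$, add a clique of
$K+\delta_a-1$ new vertices, where $a=(B,i)$, and join it to both ends of the edge. For each vertex of $Y$ of type $\tau$, add
$\ell_\tau-|A_\tau|$ cliques of $K$ new vertices and join them to it. In the resulting graph $G$ the new vertices are low, and a vertex of $Y$ of
type $\tau$ has degree $D_\tau$ and is clean. Every vertex is in $Y$ or adjacent to $Y$, so $n_1(G)=|Y|\ge n/(\Delta+1)$.

Equality holds in (\ref{split}). Here $Z=0$, $P=P'=E_{cs}$ and $T_2=\df(Y)=0$. The evaluation leading to (\ref{cleanpart}) is then exact up to
$O(|Y|/K^2)$. So $\Phi(G)=O(|Y|/K^2)$, which is at most $\omega\gamma|Y|/8$ for large $K$.
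\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
Compute a value of $K$ for which Lemma \ref{Lglobal} holds. For a graph with $n$ vertices and degrees in ${\cal D}$, put
\[
\Lambda(G)=\frac{\omega\gamma\,n_1(G)/4-\Phi(G)}{\kappa Kn}.
\]
This has the required form, with $\lambda=\bigl(2\kappa(\ell-1)^2K^3\bigr)^{-1}$ and computable rational values $\varphi(k)$, $k\in{\cal D}$.
Lemma \ref{Lglobal}(ii) gives (ii) with $\varepsilon=\omega\gamma/(8\kappa K(\Delta+1))$.
Lemma \ref{Lglobal}(iii) gives (iii), where $G_-$ is the windmill and $G_+$ is the disjoint union of the two complete graphs.
Lemma \ref{Lglobal}(i) gives (i) for graphs with degrees in ${\cal D}$.

It remains to prove (i) for an arbitrary graph $G$. Let $V_0$ be the set of vertices whose degrees are not in ${\cal D}$.
Take $2\Delta$ disjoint copies of $G-V_0$. For each $v\notin V_0$, place a $|N(v)\cap V_0|$-regular graph on the $2\Delta$ copies of $v$.
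In the resulting graph $G'$ every copy of $v$ has degree $d(v)$, so $\Lambda(G')\le0$.
The new edges join vertices of equal degree, and $c(v)$ is unchanged unless $v$ has a neighbour in $V_0$.
The edges of $G$ that meet $V_0$ contribute at most $\sum_{V_0}d(u)(d(u)^2+\Delta^2)$ to $nq(G)$. Hence
\[
\sum_vc(v)+\lambda nq(G)-\sum_{v\notin V_0}\varphi(d(v))\le\sum_{u\in V_0}\Bigl(1+d(u)+\lambda d(u)\bigl(d(u)^2+\Delta^2\bigr)\Bigr).
\]
This inequality also holds when every vertex is in $V_0$. It gives $\Lambda(G)\le0$ if we take $C=1+\lambda(1+\Delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Theorem \ref{T2} to a machine $\M$. Let ${\cal R}$ be the set of vectors $\z(G)=(p(G),q(G),c(G))$ of graphs with degrees in ${\cal D}$.
It lies in an affine space of dimension $|{\cal D}|+1$, on which $\Lambda$ is a linear function.
A rational point of the convex hull of ${\cal R}$ is a rational convex combination of points of ${\cal R}$.
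It therefore belongs to ${\cal R}$, as we see by taking disjoint unions.

Choose distinct $k_1,k_2\in{\cal D}$. The vectors of the complete graphs of degrees $k\in{\cal D}$ and of the complete bipartite graphs with parts of sizes
$(k_1,k_1)$ and $(k_1,k_2)$ span a simplex of full dimension. Compute its barycentre $\z_0$ and the radius $\varrho>0$ of a ball around $\z_0$
inside it.

Put $\Xi(p,q,c)=q-(1-r)\Theta(p)$. This function is Lipschitz on the convex hull of ${\cal R}$, with a computable constant.
By (\ref{qr}) and Theorem \ref{T2}(iii),
\begin{equation}\label{signs}
\Xi(\z(G_-))>0>\Xi(\z(G_+)).
\end{equation}

Suppose that $\M$ halts, and let $\z^*\in{\cal R}$ satisfy $\Lambda(\z^*)\ge\varepsilon$. From $\varepsilon$ and $\Lambda(\z_0)$ we can compute
$\theta\in(0,1)$ such that $\z'=(1-\theta)\z^*+\theta\z_0$ has $\Lambda(\z')\ge\varepsilon/2$.
By (\ref{signs}), for one of the two signs $\Xi$ vanishes at a point
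\[
\z''=t\z'+(1-t)\z(G_\pm),\qquad 0<t\le1 .
\]
By the Lipschitz property $t\ge t_0$, where $t_0>0$ is computable and does not depend on $\z^*$. Then $\Lambda(\z'')\ge t_0\varepsilon/2$, and the convex hull
of ${\cal R}$ contains the ball of radius $t_0\theta\varrho$ around $\z''$.
Put $\varepsilon_1=t_0\varepsilon/4$. For a computable integer $N$, the interior of this ball contains a point $(p,(1-r)\Theta(p),c)$ at which
$\Lambda\ge\varepsilon_1$ and all $p_k$ and $c$ are multiples of $1/N$. This point is rational and has $p_k>0$ for $k\in{\cal D}$.
Hence $(p,r,c)$ is realizable.

We can therefore compute, without knowing whether $\M$ halts, the finite list ${\cal L}$ of pairs $(p,c)$ such that $p$ has support ${\cal D}$,
$c\in[0,1]$, all coordinates are multiples of $1/N$, and
\[
c+\lambda(1-r)\Theta(p)-\sum_k\varphi(k)p_k\ge\varepsilon_1 .
\]
If $\M$ halts, then $(p,r,c)$ is realizable for some pair in ${\cal L}$, and in particular $c_{\max}(p,r)\ge c$.

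Suppose that $\M$ does not halt, so that $\Lambda\le0$ on all graphs. Recall (\ref{qr}) and that $\varphi(k)=O(1+k^3)$.
Near each listed triple, $\Lambda$ is a Lipschitz function of $(p,r,c)$ in the distance of Section 2, with a computable constant.
Hence every pair in ${\cal L}$ has $c_{\max}(p,r)\le c-\varepsilon_1$. Moreover, every graph is at distance at least $\varepsilon_2$ from every listed triple,
for a computable $\varepsilon_2>0$.

An algorithm as in (i), applied to the pairs in ${\cal L}$ with precision $\varepsilon_1/3$, would decide whether $\M$ halts.
An algorithm as in (ii) could be run in parallel on all listed triples with the parameter $\varepsilon_2$.
If $\M$ halts, some run answers ``realizable''. Otherwise all runs end with the opposite answer. So it would decide the halting problem too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We follow the argument used in \cite{BCLV} for subgroup tests. For a machine $\M$, let $\Lambda^*(\M)$ be the supremum of $\Lambda$ over unimodular random
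graphs with degrees in ${\cal D}$. For $j\ge2$, consider the probability distributions on rooted balls of radius $j$ whose inner vertices have degrees in
${\cal D}$. Impose the condition that the induced measure on $(j-1)$-neighbourhoods of directed edges leaving the root is invariant under reversal of the edge.
Maximizing $\Lambda$ over these distributions is a finite linear program with rational coefficients.
Its values decrease to $\Lambda^*(\M)$ as $j\to\infty$, by compactness and because involution invariance is equivalent to unimodularity \cite{AL}.
So the inequality $\Lambda^*(\M)<\varepsilon$, when true, can be verified in finite time.

If $\M$ halts, then $\Lambda^*(\M)\ge\varepsilon$. If $\Lambda^*(\M)\le0$ held for every machine that does not halt, then the set of these machines would be
recursively enumerable, which it is not. Hence, for some $\M$, we have $\Lambda\le0$ on all finite graphs and $\Lambda>0$ on some unimodular random graph with
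degrees in ${\cal D}$. This random graph is not almost surely of one degree $k$, since otherwise its value of $\Lambda$ would be at most that of the complete graph of degree $k$.

The inequalities (\ref{signs}) hold for every real $r\in[0,1)$. So we can mix the law of this random graph, taken with positive weight, with the law of
the uniformly rooted $G_-$ or $G_+$ in such a way that $\Xi=0$. The mixture is unimodular, has assortativity coefficient $r$, and still has $\Lambda>0$.
Since $\Lambda\le0$ at the attainable triple $(p,r,c_{\max}(p,r))$, we conclude that $c>c_{\max}(p,r)$.
\end{proof}

\end{document}
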